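\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Singularities of the Ambient Obstruction Flow]{Shrinking Solitons and Singularities of the Ambient Obstruction Flow}
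\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the ambient obstruction flow develops finite time singularities on every closed manifold of even dimension $n\geq 6$. The singularities are of Type I and can be placed in any given ball. They are modelled on the cylinder $\Sph^{n-3}\times\R^3$, which we prove to be a shrinking gradient ambient obstruction soliton in each of these dimensions. Along our solutions the volume is constant, while the diameter becomes infinite in finite time. Thus, although closed solitons are obstruction flat by a theorem of Griffin, Poddar, Sharma and Wylie, solitons that are not obstruction flat arise from the flow on every closed manifold as soon as $n\geq6$. This restriction on the dimension is sharp.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{BH11, BH15}, Bahuaud and Helliwell attached a parabolic flow to the Fefferman--Graham obstruction tensor $\calO$ \cite{FG}. On a manifold of even dimension $n=2m\geq 4$, this \emph{ambient obstruction flow} is
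\begin{equation}\label{flow}
\partial_t g=\calE(g),\qquad \calE(g)=\calO+c_n(-1)^m\left(\Delta^{m-1}S\right)g,
\end{equation}
where $S$ is the scalar curvature and $c_n>0$ is a constant. On a closed manifold every metric has a unique solution for a short time, and well-posedness for bounded geometry is proved in \cite{BGIM}. Lopez \cite{Lopez} showed that a solution on a closed manifold can stop only when its curvature blows up, and he began the study of \emph{singularity models}. By this we mean smooth pointed limits of rescalings $\lambda_j^{-2/n}g(t_j+\lambda_jt)$, where $\lambda_j\to0$ and $t_j$ tends to a finite singular time.

The natural candidates for singularity models are the self-similar solutions, or \emph{ambient obstruction solitons}. They satisfy
\begin{equation}\label{soliton}
\tfrac12\Lie_Xg=\tfrac12\calE(g)+\lambda g
\end{equation}
for a vector field $X$ and a constant $\lambda$, and they are \emph{shrinking} if $\lambda>0$. Extending \cite{Griffin}, Griffin, Poddar, Sharma and Wylie \cite{GPSW} proved that a closed soliton is obstruction flat and stationary. Rigidity theorems in the non-compact case appear in \cite{CG}. Homogeneous examples in dimension $4$, where $\calO$ is the Bach tensor, were found in \cite{Ho, Griffin, Thompson}.

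These results leave two basic questions open. Does the flow on a given closed manifold, a sphere for instance, ever become singular? If it does, do solitons describe the singularity? We answer both questions in every even dimension $n\geq6$ and on every closed manifold. The model is supplied by the following result.

\begin{theorem}\label{Thm:cylinder}
For every even $n\geq6$, the round cylinder $\Sph^{n-3}\times\R^3$ is a shrinking gradient ambient obstruction soliton, and it is not obstruction flat.
\end{theorem}

The content of Theorem \ref{Thm:cylinder} is a sign, and the sign depends delicately on the factors. For example, $\Sph^{n-1}\times\R$ is stationary, while the spheres in $\Sph^2\times\R^2$ and $\Sph^4\times\R^2$ expand. Dividing $\R^3$ by a lattice gives an explicit singular solution on $\Sph^{n-3}\times T^3$. Our main theorem says that the same singularity occurs with no restriction on the topology. We place the singular time at $t=0$.

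\begin{theorem}\label{Thm:main}
Let $M$ be a closed connected manifold of even dimension $n\geq6$. Then $M$ has a smooth metric whose ambient obstruction flow becomes singular in finite time.

More precisely, let $g_0$ be a metric on $M$, $B\subset M$ an open ball, and $\delta>0$. There are $T\in(0,\delta)$, a smooth solution $g(t)$, $t\in[-T,0)$, of \eqref{flow} with $\|g(-T)-g_0\|_{C^n(M\setminus B)}<\delta$, and a topologically embedded $(n-3)$-sphere $\Sigma\subset B$, with the following properties.
\begin{enumerate}
\item The singularity is of Type I: $C^{-1}|t|^{-2/n}\leq\max_M|\Rm_{g(t)}|\leq C|t|^{-2/n}$.
\item For each $z\in\Sigma$, the pointed flows $(M,\lambda^{-2/n}g(\lambda t),z)$ converge smoothly, as $\lambda\to0$, to the shrinking cylinder $\Sph^{n-3}\times\R^3$.
\item As $t\to0$, $g(t)$ converges locally smoothly on $M\setminus\Sigma$ to a complete metric. The volume of $g(t)$ is constant and its diameter tends to infinity.
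\end{enumerate}
\end{theorem}

This separates dimension four from all higher dimensions.

\begin{corollary}\label{Cor:dichotomy}
Let $M$ be a closed connected manifold of even dimension $n\geq4$. Some ambient obstruction flow on $M$ has a singularity model that is not obstruction flat if and only if $n\geq 6$.
\end{corollary}

\begin{remark}
We do not claim that the singularities of Theorem \ref{Thm:main} are stable under perturbation of the initial metric. We also make no assertion about the existence of singularities when $n=4$.
\end{remark}

The closest earlier results that we know of concern other flows. For the Ricci flow, neckpinches were constructed by Simon \cite{Simon} and by Angenent and Knopf \cite{AK}, using symmetry and the maximum principle. Stolarski \cite{Stolarski} realized asymptotically conical Ricci shrinkers as singularity models without symmetry. Among fourth order flows, Streets \cite{Streets} gave explicit singular solutions of the $L^2$ curvature flow in high dimensions, and a singularity of the Calabi flow on $\mathbb{CP}^{10}$ was recently announced in \cite{OpenAI}. To our knowledge, no singular solution of \eqref{flow} was known on any sphere of dimension $n\geq6$.

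Equation \eqref{flow} has order $n$ and no maximum principle, and $M$ need not have any symmetry. We first build an approximate solution in which the sphere over $x\in\R^3$ is due to vanish at time $|x|^6$. This is an analogue of the flat blow-up profiles of the semilinear heat equation \cite{BK}, and the iteration around an ODE solution resembles that of \cite{CMZ}. We then correct the approximate solution, leaving the initial metric free. The linear problem is solved by duality from a weighted estimate for the adjoint, as in control theory \cite{FI}. The weight is chosen to avoid the spectrum of a limiting operator, in the manner of \cite{AN}. In this way we never need to know the unstable modes of the cylinder.

Section 2 collects the facts about $\calO$ and the flow that we use. In Section 3 we deduce Theorem \ref{Thm:main} and Corollary \ref{Cor:dichotomy} from Theorem \ref{Thm:cylinder}. Section 4, which is independent of Section 3, computes the obstruction tensor of a cylinder and proves Theorem \ref{Thm:cylinder}.

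\section{Background}

We use the normalization of \cite{BH11, GPSW}. With $\Delta=\tr\nabla^2$ and $P$ the Schouten tensor,
\begin{equation}\label{Oformula}
\begin{gathered}
\calO=a_n\Big(\Delta^{m-1}P-\frac{1}{2(n-1)}\Delta^{m-2}\nabla^2S\Big)+\text{terms of lower order},\\
a_n=\frac{1}{(-2)^{m-2}(m-2)!},\qquad c_n=\frac{|a_n|}{2(n-1)(n-2)}.
\end{gathered}
\end{equation}
The tensors $\calO$ and $\calE$ are natural, that is, universal polynomials in the curvature and its covariant derivatives, and
\begin{equation}\label{scaling}
\calE(c^2g)=c^{2-n}\calE(g)
\end{equation}
for constants $c>0$. Since $\calO$ is trace free, $\tr\calE$ is a Laplacian, so the flow preserves the volume of a closed manifold.

To compute $\calO$ we use the following local characterization.

\begin{proposition}[{\cite[Theorem 2.1]{GH}}]\label{Prop:GH}
Let $g_+=\ell^{-2}(d\ell^2+g_\ell)$, where $g_\ell$ is a family of metrics that is smooth up to $\ell=0$ and equals $g$ there. Suppose that the coordinate components of $\Ric(g_+)+ng_+$ are $O(\ell^{n-2})$. Then the trace-free part of
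\[ \ell^{2-n}\big(\Ric(g_+)+ng_+\big)\big|_{TM} \]
at $\ell=0$ is a positive dimensional constant times $a_n^{-1}\calO(g)$.
\end{proposition}

\subsection{The flow up to diffeomorphisms}

We use a linear version of the DeTurck vector field of \cite{BH11}. By the choice of $c_n$, the top order part of $\calE$ is
\[ a_n\Big(\frac{1}{n-2}\Delta^{m-1}\Ric-\frac1{2(n-1)}\Delta^{m-2}\nabla^2S\Big). \]
For a symmetric $2$-tensor $h$, define the vector field
\[ Y_g(h)=\frac{a_n}{2(n-2)}\Delta^{m-1}\big(\dv h-\tfrac12\nabla\tr h\big)-\frac{a_n}{4(n-1)}\nabla\Delta^{m-2}\big(\dv\dv h-\Delta\tr h\big). \]
The standard linearizations of $\Ric$ and $S$ give
\begin{equation}\label{L}
L_gh:=-D\calE_g(h)+\Lie_{Y_g(h)}g=\kappa(-\Delta)^mh+\text{terms of lower order},
\end{equation}
with $\kappa=|a_n|/(2(n-2))>0$. The operator $L_g$ is natural, and $L_{c^2g}=c^{-n}L_g$.

Let $\hat g(t)$ be any family of metrics, with error $E=\partial_t\hat g-\calE(\hat g)$. For $g=\hat g+h$, the equation
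\begin{equation}\label{gauged}
\partial_tg=\calE(g)-\Lie_{Y_{\hat g}(h)}g
\end{equation}
is the same as
\begin{equation}\label{perturb}
\calP h=-E+\mathcal Q(h),\qquad \calP=\partial_t+L_{\hat g},
\end{equation}
where
\[ \mathcal Q(h)=\calE(\hat g+h)-\calE(\hat g)-D\calE_{\hat g}(h)-\Lie_{Y_{\hat g}(h)}h. \]
Note that $\mathcal Q(h)$ is a smooth function of the spatial $n$-jet of $h$ that vanishes to second order at $0$. If $g$ solves \eqref{gauged} and $\Psi_t$ is the flow of $Y_{\hat g}(h)$, then $\Psi_t^*g(t)$ solves \eqref{flow}.

\section{Proof of main theorems}

We begin with the corollary, since it explains why the construction has no analogue for the Bach flow.

\begin{proof}[Proof of Corollary \ref{Cor:dichotomy}]
For $n\geq6$, apply Theorems \ref{Thm:cylinder} and \ref{Thm:main}. For $n=4$ the argument is standard; compare \cite{Lopez}. The derivative of the Weyl energy $\int|W|^2$ along the flow is a negative constant times $\int|\calO|^2$. Hence $\iint|\calO|^2\,dv\,dt$ is finite. This integral is invariant under parabolic rescaling, and its part over a short interval before the singular time tends to zero with the length of the interval. So $\calO=0$ on every singularity model.
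\end{proof}

For the rest of this section $n\geq6$, $p=n-3$ and $s=-t$. By Theorem \ref{Thm:cylinder}, in the form \eqref{Ocyl} below, there is a round metric $\sigma$ on $\Sph^p$ with
\begin{equation}\label{normal}
\calE(\sigma+dx^2)=-\frac2n\,\sigma+\Big(\frac23-\frac2n\Big)dx^2 .
\end{equation}
The shrinking cylinder is then the solution
\begin{equation}\label{gc}
g_c(t)=s^{2/n}\big(\sigma+s^{-2/3}dx^2\big),\qquad t<0.
\end{equation}

Let $\Sigma_0\subset B$ be a standard $p$-sphere in a coordinate chart. We identify a neighborhood of $\Sigma_0$ with a neighborhood of $\Sph^p\times\{0\}$ in $\Sph^p\times\R^3$. We extend $|x|$ from a smaller neighborhood to a function on $M$ that is smooth and positive off $\Sigma_0$, and we put
\[ \rho=s+|x|^6 . \]
The curvature of our solution will have size $\rho^{-2/n}$.

\subsection{An approximate solution}

Let $\calA^d$ be the space of functions $f(x,s)$ that are smooth on some set $\{s\geq0,\ 0<\rho<\rho_0\}$ and satisfy
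\[ |\partial_x^\alpha\partial_s^jf|\leq C_{\alpha j}\,\rho^{\,d-|\alpha|/6-j}\qquad\text{for all }\alpha,j. \]
We allow vector values. We have $\calA^d\calA^{d'}\subset\calA^{d+d'}$, and $\calA^d\subset\calA^{d'}$ when $d\geq d'$.

\begin{lemma}\label{Lem:integrate}
Suppose that $d>0$ and $6d\notin\mathbb Z$. For each $f\in\calA^{d-1}$ there is $u\in\calA^d$ with $\partial_su=f$.
\end{lemma}

\begin{proof}
For a small $s_0>0$, set
\[ u(x,s)=-\int_s^{s_0}f(x,s')\,ds'+\sum_{|\alpha|<6d}\frac{x^\alpha}{\alpha!}\int_0^{s_0}\partial_x^\alpha f(0,s')\,ds'. \]
The integrals converge and $\partial_su=f$, so only the pure $x$-derivatives need to be estimated. If $|\alpha|>6d$, then
\[ |\partial_x^\alpha u|\leq C\int_s^\infty(s'+|x|^6)^{d-1-|\alpha|/6}\,ds'\leq C\rho^{d-|\alpha|/6}. \]
If $|\alpha|<6d$, then $\partial_x^\alpha u(0,s)=\int_0^s\partial_x^\alpha f(0,s')\,ds'=O(s^{d-|\alpha|/6})$. We now integrate along the segment from $0$ to $x$ and use descending induction on $|\alpha|$, together with
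\[ \int_0^{|x|}(s+\xi^6)^{d-(|\alpha|+1)/6}\,d\xi\leq C\rho^{d-|\alpha|/6}. \qedhere\]
\end{proof}

For a pair $U=(a,\gamma)$ consisting of a function and a symmetric $3\times3$ matrix function of $(x,s)$, write
\[ [U]=\rho^{2/n}\big(a\,\sigma+\rho^{-2/3}\gamma_{ij}\,dx^idx^j\big). \]
These are exactly the $O(p+1)$-invariant symmetric $2$-tensors. Let $\one=(1,\delta_{ij})$, so that $[\one]$ is \eqref{gc} with $\rho$ in place of $s$. Let $\calA^d(M)$ be the space of symmetric $2$-tensors that are smooth on
\[ \big(M\times[-s_1,0]\big)\setminus\big(\Sigma_0\times\{0\}\big) \]
for some $s_1>0$, and that have the form $[U]$ with $U\in\calA^d$ near $\Sigma_0\times\{0\}$. Fix an irrational number $\eta\in(0,\frac16)$.

\begin{proposition}\label{Prop:approx}
For each $N\geq1$ there is a family of metrics $\hat g\in\calA^0(M)$ such that
\begin{enumerate}
\item $\hat g=[\one+U]$ with $U\in\calA^\eta$ near $\Sigma_0\times\{0\}$, and $\hat g(0)=g_0$ outside $B$;
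\item the error $E=\partial_t\hat g-\calE(\hat g)$ satisfies $\rho E\in(s/\rho)^2\calA^N(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first work near $\Sigma_0\times\{0\}$. Let $e$ act on pairs by multiplying the two components by $\frac2n$ and $\frac2n-\frac23$. At a point where $x=x_0$ and $\rho=\rho_0$, multiply the metric $[\one+U]$ by $\rho_0^{-2/n}$ and use the coordinate $y=\rho_0^{-1/3}(x-x_0)$. The coefficients of the resulting metric at $y=0$ are $\one+U$. Their $y$-derivatives there are the entries of
\[ J(U)=\Big(\rho^{|\alpha|/3}\rho^{-e}\,\partial_x^\alpha\big(\rho^e(\one+U)\big)\Big)_{1\leq|\alpha|\leq n}. \]
By naturality and \eqref{scaling}, there is a smooth function $\Phi$, defined near $(\one,0)$, with
\[ \rho\,\calE([\one+U])=[\Phi(\one+U,J(U))]. \]
The value $\Phi(\one+U,0)$ is computed on a product metric. So \eqref{scaling} and \eqref{normal} give $\Phi(\one+U,0)=-(1+a)^{-m}e(\one+U)$. The error of $[\one+U]$ is $\rho^{-1}[\mathcal R(U)]$, where
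\[ \mathcal R(U)=-\rho\,\partial_sU-e(\one+U)-\Phi(\one+U,J(U)). \]

Each $x$-derivative in $J$ gains a factor $\rho^{1/3-1/6}$. Thus $J(0)$ and $\mathcal R(0)$ lie in $\calA^{1/6}\subset\calA^\eta$. Moreover, if $U\in\calA^\eta$ and $V\in\calA^d$ with $d\geq\eta$, then $J(U+V)-J(U)\in\calA^{d+1/6}$. Taylor's formula now gives
\begin{equation}\label{improve}
\mathcal R(U+V)-\mathcal R(U)+\mathcal DV\in\calA^{d+\eta},
\end{equation}
where
\[ \mathcal D(a,\gamma)=\rho\,\partial_s(a,\gamma)+ma\,e\one=\Big(\partial_s(\rho a),\ \rho\,\partial_s\gamma_{ij}-\frac p3\,a\,\delta_{ij}\Big). \]
If $d>0$ is irrational, two applications of Lemma \ref{Lem:integrate} show that $\mathcal D$ maps $\calA^d$ onto $\calA^d$. If $\mathcal R(U)\in\calA^{j\eta}$, we may therefore solve $\mathcal DV=\mathcal R(U)$ in $\calA^{j\eta}$, and then $\mathcal R(U+V)\in\calA^{(j+1)\eta}$ by \eqref{improve}. After finitely many steps we have $U\in\calA^\eta$ with $\mathcal R(U)\in\calA^N$.

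Interpolate between $[\one+U]$ and $g_0$ with a cutoff function of $x$ supported near $\Sigma_0$. This gives a family $\hat g$ that satisfies (1) and has $\rho E\in\calA^N(M)$. Suppose more generally that $\rho E\in(s/\rho)^j\calA^N(M)$. Write $E=s^jF$ and put
\[ k=\frac{s^{j+1}F}{j+1}\in(s/\rho)^{j+1}\calA^N(M). \]
The error of $\hat g+k$ is
\[ \frac{s^{j+1}\partial_tF}{j+1}-\big(\calE(\hat g+k)-\calE(\hat g)\big). \]
Since $\calE$ involves no time derivatives, $\rho$ times this tensor lies in $(s/\rho)^{j+1}\calA^N(M)$. We make this correction for $j=0$ and for $j=1$, and decrease $s_1$ so that $\hat g$ remains positive definite.
\end{proof}

We will use \emph{scaled charts}. Around a point of space-time where $x=x_0$, $t=t_0$ and $\rho=\rho_0$ is small, these consist of coordinates on $\Sph^p$, the coordinate $y=\rho_0^{-1/3}(x-x_0)$, and the time $(t-t_0)/\rho_0$. Covariant $2$-tensors are multiplied by $\rho_0^{-2/n}$. Where $\rho$ is not small we use a fixed finite atlas.

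In scaled charts of a fixed size, $\rho$ is comparable to $\rho_0$, and $\hat g$ is uniformly positive and bounded in every $C^k$. When $\rho_0$ is small, $\hat g$ differs in such a chart from a piece of the shrinking cylinder by $O(\rho_0^\eta)$ in every $C^k$. In particular, for $0\leq i\leq n$, $1\leq j\leq n$ and $R\geq1$,
\begin{equation}\label{geometry}
\begin{gathered}
\rho^{(2+i)/n}|\nabla^i\Rm|+\rho\,|\partial_t\hat g|\leq C_0+C\rho^\eta,\qquad
\rho^{j/n}|\nabla^j\log\rho|\leq C\rho^\eta,\\
\rho^{j/n}\big|\nabla^j\log|x|\big|\leq C\rho^{1/3}/|x|\leq C(R^{-1}+\rho^\eta)\quad\text{where }|x|\geq Rs^{1/3}.
\end{gathered}
\end{equation}
Here $C$ depends on $\hat g$, but $C_0$ depends only on $n$. The volume form of $\hat g(t)$ is uniformly comparable to a fixed one.

\subsection{The linear estimate}

Let $\calP^*$ be the formal adjoint of $\calP=\partial_t+L_{\hat g}$ for the pairing $\iint\langle\cdot,\cdot\rangle\,dv\,dt$ defined by $\hat g$. It equals $-\partial_t+L_{\hat g}^*$ plus a term of order zero that is linear in $\partial_t\hat g$. For a positive function $f$ and compactly supported symmetric $2$-tensors, define
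\[ \|v\|_f^2=\sum_{j=0}^m\iint\rho^{2j/n-1}|\nabla^jv|^2f^2\,dv\,dt,\qquad
\|F\|_f^*=\sup_{\|\psi\|_{1/f}\leq1}\iint\langle F,\psi\rangle\,dv\,dt. \]
Our weight is
\[ w=\big(|x|+s^{1/3}\big)^D\rho^{-\mu}. \]

\begin{proposition}\label{Prop:linear}
There are $\mu>0$ and $D\geq6\mu+12$, depending only on $n$, with the following property. For each $\hat g$ as in Proposition \ref{Prop:approx} there are $T_0,C>0$ such that
\begin{equation}\label{carleman}
\|v\|_w\leq C\|\calP^*v\|_w^*
\end{equation}
for all smooth $v$ with compact support in $M\times(-T_0,0)$.
\end{proposition}

We prove \eqref{carleman} first away from the core $\{|x|\lesssim s^{1/3}\}$, then on the exact cylinder, and finally we patch the two estimates together.

\begin{lemma}\label{Lem:outer}
There is $\mu_1=\mu_1(n)$ with the following property. For all $\mu\geq\mu_1$, $D\geq0$ and $\hat g$, there are $R_0$ and $C$ such that \eqref{carleman} holds for $v$ with compact support in $\{|x|\geq R_0s^{1/3},\ 0<s<s_1\}$.
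\end{lemma}

\begin{proof}
For $\Lambda>0$ put
\[ \varrho=(\rho^{-1}+\Lambda)^{-1},\qquad f=|x|^D\rho^{-\mu}e^{\mu\Lambda t}. \]
Then $\partial_t\log f=\mu/\varrho$. On the region in question, $\varrho$ is comparable to $\rho$ and $f$ is comparable to $w$, with constants that depend on $\Lambda$.

The function $\rho^\eta(\varrho/\rho)^{1/n}$ tends to zero uniformly as $\Lambda\to\infty$. So by \eqref{geometry} we can choose $R_0$ and $\Lambda$ such that, on this region,
\[ \varrho^{(2+i)/n}|\nabla^i\Rm|+\varrho\,|\partial_t\hat g|\leq C_0+1,\qquad
\varrho^{j/n}|\nabla^j\log f|+\varrho^{1/n}|\nabla\log\varrho|\leq1 \]
for $0\leq i\leq n$ and $1\leq j\leq n$.

Put $u=fv$ and $I_j=\iint\varrho^{2j/n-1}|\nabla^ju|^2$. By \eqref{L}, the operator $fL_{\hat g}^*f^{-1}-\kappa(-\Delta)^m$ has order less than $n$. Its coefficients are universal polynomials in the $\nabla^i\Rm$ and $\nabla^j\log f$, and it has total weight $n$. Integration by parts in space and time therefore gives
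\[ \iint\langle\calP^*v,f^2v\rangle\geq\kappa I_m+\mu I_0-C_1\sum_{\substack{i,j\leq m\\ i+j<n}}(I_iI_j)^{1/2}, \]
where $C_1$ depends only on $n$. One integration by parts also gives
\[ I_j\leq C_1I_{j-1}^{1/2}\big(I_j^{1/2}+I_{j+1}^{1/2}\big)\qquad(0<j<m). \]
Hence $I_j\leq\epsilon I_m+C(\epsilon,n)I_0$ for $j<m$ and every $\epsilon>0$. If $\mu$ is at least a suitable constant $\mu_1(n)$, we conclude that
\[ \sum_{j\leq m}I_j\leq C\iint\langle\calP^*v,f^2v\rangle\leq C\|\calP^*v\|_w^*\,\|f^2v\|_{1/w}. \]
Both $\|v\|_w^2$ and $\|f^2v\|_{1/w}^2$ are comparable to $\sum I_j$, and the lemma follows.
\end{proof}

\begin{lemma}\label{Lem:inner}
There is $\mu_2=\mu_2(n)$ with the following property. For each $D\geq0$ and all but finitely many $\mu\geq\mu_2$, the estimate \eqref{carleman} holds on $\Sph^p\times\R^3\times(-\infty,0)$, with $g_c$ in place of $\hat g$ and $s$ in place of $\rho$.
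\end{lemma}

\begin{proof}
Let $\tau=-\log s$ and $y=s^{-1/3}x$, and let $Z=(\Sph^p\times\R^3,\sigma+dy^2)$. Write $\tilde v$ for $s^{-2/n}v$, regarded as a tensor on $Z$. In these variables $s\calP^*$ becomes
\[ -\partial_\tau-\tfrac13\nabla_{y\cdot\partial_y}+L_Z^*+\text{a parallel endomorphism}. \]
The weight $w$ is comparable to $s^{D/3-\mu}\langle y\rangle^D$, where $\langle y\rangle^2=1+|y|^2$, and $dv\,dt=s^2\,dv_Z\,d\tau$. In terms of $u=s^{D/3-\mu+1/2}\langle y\rangle^D\tilde v$, the desired estimate reads
\begin{equation}\label{cylest}
\|u\|_{L^2(\R;H^m(Z))}\leq C\|(-\partial_\tau+\mu+\calT)u\|_{L^2(\R;H^{-m}(Z))}.
\end{equation}
Here
\[ \calT=-\tfrac13\nabla_{y\cdot\partial_y}+L_Z^*+A_0+A_D, \]
where $A_0$ is a parallel endomorphism that depends only on $n$. The operator $A_D$ has order less than $n$, does not depend on $\mu$, and its coefficients and their derivatives tend to zero as $|y|\to\infty$. Indeed, the only other terms produced by conjugation are $-D/3$, from $\partial_\tau$, and $D|y|^2/(3\langle y\rangle^2)$, from the drift, and these cancel at infinity.

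The symmetric part of the drift is a constant. So G\aa rding's inequality provides $\mu_2(n)$, and for each $D$ a compact set $K\subset Z$, such that
\begin{equation}\label{garding}
\operatorname{Re}\langle(\calT+\zeta)u,u\rangle\geq c\|u\|_{H^m}^2-C\|u\|_{L^2(K)}^2\qquad\text{whenever }\operatorname{Re}\zeta\geq\mu_2 .
\end{equation}
This holds for complex $u\in C_c^\infty(Z)$. It therefore holds on the completion $\mathcal H\subset H^m$ of $C_c^\infty(Z)$ in the norm $\|u\|_{H^m}+\|\calT u\|_{H^{-m}}$.

We claim that $\calT+\zeta$ has a nonzero kernel in $\mathcal H$ for only finitely many $\zeta$ with $\operatorname{Re}\zeta\geq\mu_2$. Otherwise, choose kernel elements for distinct values $\zeta_1,\zeta_2,\dots$ and orthonormalize them in $L^2$. The resulting sequence $e_i$ has $(\calT+\zeta_i)e_i\in\operatorname{span}(e_1,\dots,e_{i-1})$, so $\langle(\calT+\zeta_i)e_i,e_i\rangle=0$. By \eqref{garding}, the $e_i$ are bounded in $H^m$ and bounded below in $L^2(K)$. They also tend weakly to zero, which contradicts Rellich's theorem.

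Let $\mu\geq\mu_2$ differ from the real parts of these exceptional values. We show that
\begin{equation}\label{resolvent}
\|u\|_{H^m}\leq C\|(\calT+\mu+i\xi)u\|_{H^{-m}}\qquad(u\in C_c^\infty(Z),\ \xi\in\R).
\end{equation}
If this fails, there are $u_j$ and $\xi_j$ with $\|u_j\|_{H^m}=1$ and $(\calT+\mu+i\xi_j)u_j\to0$ in $H^{-m}$. After passing to a subsequence, $u_j$ converges in $L^2(K)$, and the limit is nonzero by \eqref{garding}. Since $\xi_ju_j$ is locally bounded in $H^{-m}$, the $\xi_j$ are bounded, and we may assume that $\xi_j\to\xi$. Applying \eqref{garding} to $u_j-u_k$, we find that $u_j$ converges in $\mathcal H$ to a nonzero element of the kernel of $\calT+\mu+i\xi$. This contradiction proves \eqref{resolvent}. The Fourier transform in $\tau$ now gives \eqref{cylest}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:linear}]
Let $\mu_0=\max(\mu_1,\mu_2,1)$ and $D=6\mu_0+18$. Choose $\mu\in[\mu_0,\mu_0+1]$ for which Lemma \ref{Lem:inner} applies.

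We use the following observation twice. Let $A$ be a spatial operator of order at most $n$, and suppose that the coefficients of $\rho A$ have $C^m$ norm at most $\epsilon$ in scaled charts. Moving at most $m$ derivatives onto the test tensor, we see that $\|Av\|_w^*\leq C\epsilon\|v\|_w$.

For large $R\geq R_0$, let $\chi$ be a fixed smooth function of $\log(|x|/s^{1/3})/\log R$ that equals $1$ for $|x|\leq Rs^{1/3}$ and $0$ for $|x|\geq R^2s^{1/3}$. Consider the set $\{|x|\leq2R^2s^{1/3},\ s<T_0\}$. As $T_0\to0$ with $R$ fixed, we have $\rho/s\to1$ and $\hat g-g_c\to0$ on this set, with all derivatives in scaled charts. For small $T_0$, the norms of Lemma \ref{Lem:inner} are then comparable to those of $\hat g$ on tensors supported in the support of $\chi$, with constants independent of $R$. For the dual norms, this is seen by cutting off the test tensor to the set just defined.

Applying the observation to the difference of the two operators $\calP^*$, we obtain from Lemma \ref{Lem:inner} that
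\[ \|\chi v\|_w\leq C\|\calP^*(\chi v)\|_w^* \]
for $T_0\leq T_0(R)$, with $C$ independent of $R$. Lemma \ref{Lem:outer} gives the same bound for $(1-\chi)v$. All scaled space and time derivatives of $\chi$ are $O(1/\log R)$, so the observation also gives $\|[\calP^*,\chi]v\|_w^*\leq C(\log R)^{-1}\|v\|_w$. Altogether,
\[ \|v\|_w\leq C\|\calP^*v\|_w^*+C(\log R)^{-1}\|v\|_w. \]
We first fix $R$ so large that the last term can be absorbed, and then fix $T_0$.
\end{proof}

\begin{corollary}\label{Cor:inverse}
There is a linear map $f\mapsto h=\mathcal Gf$, defined whenever the right side of \eqref{L2} is finite, such that $\calP h=f$ in the sense of distributions on $M\times(-T_0,0)$ and
\begin{equation}\label{L2}
\iint\rho^{-1}w^{-2}|h|^2\leq C\iint\rho\,w^{-2}|f|^2 .
\end{equation}
\end{corollary}

\begin{proof}
Let $H$ be the Hilbert space completion of $C_c^\infty$ in $\|\cdot\|_{1/w}$. The tensors $\calP^*v$ with $v\in C_c^\infty$ form a subspace of $H^*$. By \eqref{carleman}, the functional $\calP^*v\mapsto\iint\langle f,v\rangle$ is well defined on this subspace, with norm at most $C(\iint\rho w^{-2}|f|^2)^{1/2}$. Extend it by continuity to the closure, and by zero on the orthogonal complement. The extension is represented by an element $h\in H$, which has the stated properties.
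\end{proof}

No initial condition is imposed on $\mathcal Gf$. It is this freedom that lets us suppress the unstable modes of the cylinder.

\subsection{The nonlinear problem}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Take $\mu$ and $D$ from Proposition \ref{Prop:linear}. Then take $\hat g$ from Proposition \ref{Prop:approx} with $N\geq1+2D/3$, and then $T_0$ from Proposition \ref{Prop:linear}.

The function $|x|+s^{1/3}$ is comparable to $|x|+\rho^{1/3}$, so $w$ varies by a bounded factor in each scaled chart. Since $c\rho^{1/3}\leq|x|+s^{1/3}\leq C\rho^{1/6}$ and $D\geq6\mu+12$, we have $w\leq C\rho^2$, and the function $\omega=\rho^{-1/2}w$ satisfies
\begin{equation}\label{omega}
c\rho^{D/3}\leq\omega\leq C\rho^{3/2}.
\end{equation}

\emph{Step 1: H\"older estimates.} For each point $(z,t)$ with $-T_0/2\leq t<0$, let $\Omega(z,t)$ be a backward parabolic cylinder of a fixed small size in the scaled chart at $(z,t)$. We choose the size so that the doubled cylinders lie in $M\times(-T_0,0)$. Let $C^{0,1/2}$ and $C^{n,1/2}$ be the parabolic H\"older norms for equations of order $n$, computed in scaled charts. Define Banach spaces $\mathcal X$ and $\mathcal Y$ by the norms
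\[ \|h\|_{\mathcal X}=\sup_{(z,t)}\ \omega(z,t)^{-1}\|h\|_{C^{n,1/2}(\Omega(z,t))},\qquad
\|f\|_{\mathcal Y}=\sup_{(z,t)}\ \omega(z,t)^{-2}\|\rho f\|_{C^{0,1/2}(\Omega(z,t))}. \]
Elements of $\mathcal X$ are defined for $-T_0/2\leq t<0$, and for them the cylinders are intersected with this set. Elements of $\mathcal Y$ are defined for $-T_0<t<0$ and vanish for $t\leq-T_0/4$.

If $f\in\mathcal Y$, then
\[ \iint\rho\,w^{-2}|f|^2\leq C\|f\|_{\mathcal Y}^2\iint\rho^{-3}w^2\leq C\|f\|_{\mathcal Y}^2 . \]
A doubled cylinder has space-time volume comparable to $\rho^2$. By \eqref{L2}, the scaled $L^2$ norm of $\mathcal Gf$ on it is at most $C\omega\|f\|_{\mathcal Y}$. In scaled charts, $\calP$ is a uniformly parabolic system with uniformly smooth coefficients. Interior regularity and the interior Schauder estimate for such systems \cite{Eidelman} bound the $C^{n,1/2}$ norm of a solution on $\Omega$ by its $L^2$ norm and the $C^{0,1/2}$ norm of the source on the doubled cylinder. Since $\omega^2\leq C\omega$, it follows that $\mathcal G:\mathcal Y\to\mathcal X$ is bounded.

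\emph{Step 2: the fixed point.} Let $\vartheta_\epsilon=\vartheta(s/\epsilon)$, where $\vartheta$ is smooth, equal to $1$ on $[0,1]$ and equal to $0$ on $[2,\infty)$. Let $\epsilon\leq\epsilon_0=T_0/8$. By part (2) of Proposition \ref{Prop:approx}, the tensor $\vartheta_\epsilon\rho E$ and its first scaled derivatives in space and time are bounded by $C(s/\rho)\rho^N$, and they vanish for $s\geq2\epsilon$. By \eqref{omega} and the choice of $N$,
\[ \|\vartheta_\epsilon E\|_{\mathcal Y}\leq C\epsilon . \]
In scaled charts, $\rho\mathcal Q(h)$ is a uniformly smooth function of the $n$-jet of $h$ that vanishes to second order. Hence
\[ \|\vartheta_{\epsilon_0}(\mathcal Q(h)-\mathcal Q(h'))\|_{\mathcal Y}\leq C\big(\|h\|_{\mathcal X}+\|h'\|_{\mathcal X}\big)\|h-h'\|_{\mathcal X} \]
for small $h$ and $h'$. None of these constants depends on $\epsilon$. For small $\epsilon$, the map
\[ h\longmapsto\mathcal G\big(-\vartheta_\epsilon E+\vartheta_{\epsilon_0}\mathcal Q(h)\big) \]
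is therefore a contraction of a ball of radius $C\epsilon$ in $\mathcal X$. Its fixed point $h$ solves \eqref{perturb} for $-\epsilon<t<0$.

Put $T=\epsilon/2$. Since $h$ is small in $C^{n,1/2}$, equation \eqref{perturb} is uniformly parabolic at $h$ in scaled charts. By difference quotients and the Schauder estimates, $h$ is smooth for $-T\leq t<0$, and all its scaled derivatives are bounded there. By \eqref{omega} and interpolation, they tend to zero as $\rho\to0$.

\emph{Step 3: the singularity.} Let $\bar g=\hat g+h$ and $Y=Y_{\hat g}(h)$, and let $\Psi_t$ be the flow of $Y$ with $\Psi_{-T}=\mathrm{id}$. Then $g(t)=\Psi_t^*\bar g(t)$ solves \eqref{flow} on $[-T,0)$, and $g(-T)-g_0=O(\epsilon)$ in $C^n(M\setminus B)$. We have $|\Rm_{\bar g}|\leq C\rho^{-2/n}\leq Cs^{-2/n}$. Along $\Sigma_0$, the quantity $s^{2/n}|\Rm_{\bar g}|$ tends to the norm of the curvature of $\sigma$. This proves (1).

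In scaled charts the $C^1$ norm of $\rho Y$ is at most $C\omega$. In a fixed atlas of $M$, the $C^1$ norm of $Y$ is therefore at most $C\sup\omega\rho^{-4/3}$, which is finite by \eqref{omega}. So $\Psi_t$ converges uniformly to a bi-Lipschitz homeomorphism $\Psi_0$, at distance $O(\epsilon)$ from the identity. Let $\Sigma=\Psi_0^{-1}(\Sigma_0)$, which lies in $B$ for small $\epsilon$.

In the coordinates $x=\lambda^{1/3}y$ we have $\lambda^{-2/n}\bar g(\lambda t)\to g_c(t)$ and $\lambda Y(\lambda t)\to0$ as $\lambda\to0$, smoothly on compact subsets of $\Sph^p\times\R^3\times(-\infty,0)$. In particular $\Psi_{\lambda t}\circ\Psi_{-\lambda}^{-1}\to\mathrm{id}$ in these coordinates. If $z\in\Sigma$, then $|x(\Psi_{-\lambda}(z))|\leq C\lambda$, so the base points approach $\{y=0\}$. This proves (2).

Away from $\Sigma_0$, all derivatives of $\bar g$ and $Y$ are bounded up to $t=0$. Hence $g(t)\to\Psi_0^*\bar g(0)$ locally smoothly on $M\setminus\Sigma$. Near $\Sigma_0$ the metric $\bar g(0)$ is comparable to
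\[ |x|^{12/n}\sigma+|x|^{12/n-4}\,dx^2 . \]
It is complete, because $\int_0^1\xi^{6/n-2}\,d\xi=\infty$ for $n\geq6$. For the same reason the diameter of $g(t)$ tends to infinity. The flow preserves volume, so (3) is proved.
\end{proof}

\begin{remark}
Along the flow, the derivative of the total $Q$-curvature is a nonzero constant times $\int|\calO|^2$ \cite{GH}. Part (2) of Theorem \ref{Thm:main} gives $\int|\calO|^2\geq c/|t|$. So the total $Q$-curvature of our solutions diverges at the singular time.
\end{remark}

\section{Ambient obstruction solitons on products}

In this section we consider $\Sph^p\times\R^q$, where $p,q\geq2$ and $p+q=n=2m$. Let $g_{\Sph}$ be the unit round metric. As in the work of Gover and Leitner on products \cite{GL}, we use a doubly warped Poincar\'e metric. A suitable choice of variable reduces the obstruction tensor to a single quadratic recursion.

Define numbers $T_2,\dots,T_m$ and $G_2,\dots,G_{m-1}$ by $G_k=T_k/(n-2k)$ and
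\begin{equation}\label{recursion}
\begin{aligned}
T_2&=\frac{(n-1)(q-1)}{p},\\
T_k&=2\Big(k-1+\frac{q-1}{p}\Big)G_{k-1}-(k+1)H_{k+1}-\Big(k-1-\frac1p\Big)H_k\qquad(k\geq3),
\end{aligned}
\end{equation}
where $H_k=\sum_{i=2}^{k-2}G_iG_{k-i}$.

\begin{proposition}\label{Prop:product}
The obstruction tensor of $g_{\Sph}+dx^2$ is a positive multiple of
\[ T_m\,\big(q\,g_{\Sph}-p\,dx^2\big). \]
\end{proposition}

\begin{proof}
Consider $g_+=dr^2+e^{2A(r)}g_{\Sph}+e^{2B(r)}dx^2$, and put $u=A'$, $v=B'$ and $\theta=pu+qv$. The eigenvalues of $\Ric(g_+)+ng_+$ on the three factors are
\begin{gather*}
E_r=n-\theta'-pu^2-qv^2,\qquad E_{\Sph}=n+(p-1)e^{-2A}-u'-\theta u,\\
E_{\R}=n-v'-\theta v.
\end{gather*}

Let $G(\xi)=\sum_{k=2}^{m-1}G_k\xi^k$, $F=\xi-G$ and $\ell=e^{-r}$. By separation of variables, the equation $\xi'=-2\sqrt{1+\xi}\,F(\xi)$ has, for each $\xi_0$, a solution $\xi=\xi_0\ell^2+\cdots$ that is analytic in $\ell^2$. Set
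\[ v=\sqrt{1+\xi},\qquad\theta=\frac{n+F}{v},\qquad u=\frac{\theta-qv}{p}=\frac{p-q\xi+F}{pv}. \]
Normalize $A$ and $B$ so that $A-r$ and $B-r$ vanish at $\ell=0$. Then $g_+$ has the form in Proposition \ref{Prop:GH}. We have $v'=-F$, so $E_{\R}=0$. Direct substitution gives
\begin{align*}
(1+\xi)E_r&=(1+\xi)\partial_\xi(F^2)-(n+F)F-\frac{(p-q\xi+F)^2}{p}+(1+\xi)(p-q\xi)\\
&=nG-2(1+\xi)\xi\,\partial_\xi G-\frac{2(q-1)}{p}\xi G\\
&\qquad+(1+\xi)\partial_\xi(G^2)-\Big(1+\frac1p\Big)G^2-T_2\xi^2 .
\end{align*}
For $2\leq k\leq m$, the coefficient of $\xi^k$ on the right is $(n-2k)G_k-T_k$, where the first term is absent for $k=m$. Hence
\[ E_r=-T_m\xi_0^m\ell^n+O(\ell^{n+2}). \]

Expanding to first order, we find
\[ E_{\Sph}=\Big(p-1+\frac{(n-1)(n-2)}{p}\,\xi_0\Big)\ell^2+O(\ell^4). \]
We choose $\xi_0<0$ so that the displayed coefficient vanishes. Since $E_{\R}=0$, the contracted Bianchi identity reads
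\[ p\,(E_{\Sph}'+2uE_{\Sph})=E_r'+2\theta E_r . \]
Comparing the lowest powers of $\ell$ yields
\[ E_{\Sph}=\frac{n}{p(n-2)}\,T_m\xi_0^m\ell^n+O(\ell^{n+2}). \]
Both $\xi_0^m$ and $a_n$ have sign $(-1)^m$, so the result follows from Proposition \ref{Prop:GH}.
\end{proof}

\begin{remark}
The sphere shrinks under the flow exactly when $T_m<0$. For $n=4$ we have $T_2>0$, so the sphere in $\Sph^2\times\R^2$ expands; compare \cite{Helliwell}. For $n=6$ we have $T_3=4G_2(3p-10)/p$. Thus $\Sph^2\times\R^4$ and $\Sph^3\times\R^3$ shrink, while $\Sph^4\times\R^2$ expands.
\end{remark}

For $q=3$ the sequence $T_k$ changes sign exactly once, whatever the dimension.

\begin{lemma}\label{Lem:sign}
If $q=3$ and $m\geq3$, then $T_m<0$.
\end{lemma}

\begin{proof}
Here $p=n-3$ is odd. Put $h=1/p$ and
\[ b=G_2=\frac{2(p+2)}{p(p-1)}. \]
Then
\[ T_3=4b(1+h-b)=\frac{4b\,(p^2-2p-5)}{p(p-1)}. \]
This is negative for $p=3$, which settles the case $m=3$. From now on $p\geq5$, so that $T_3>0$.

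As long as $G_{k-1}>0$, put $r_k=G_k/(bG_{k-1})$, $t_k=T_k/G_{k-1}$ and $d_k=(n-2k)b$. Thus $r_k=t_k/d_k$ for $k<m$. From $r_3=2(p^2-2p-5)/(p^2-p-6)$ and the formula for $b$ we get
\begin{equation}\label{basic}
b\geq2h(1+3h),\qquad2-3h\leq r_3\leq2,\qquad br_3\geq4h,\qquad(p-3)b\leq2.
\end{equation}
Consequently, for $3\leq k\leq m$,
\begin{equation}\label{dk}
2(1+3h)\big(1-(2k-3)h\big)\leq d_k\leq2-2(k-3)b .
\end{equation}

\emph{Step 1: the sign changes.} Whenever $k\leq m$ and $G_2,\dots,G_{k-1}$ are positive, the recursion \eqref{recursion} gives the corresponding line of
\begin{align*}
t_4&=6+4h-10b-\frac{3-h}{r_3},\\
t_5&=8+4h-12b-\frac{8-2h+6br_3}{r_4},\\
t_6&=10+4h-14b-\frac{10-2h+14br_3}{r_5}-\frac{(5-h)r_3}{r_4r_5},\\
t_7&\leq12+4h-16b-\frac{12-2h+16br_3}{r_6}-\frac{(12-2h)r_3}{r_5r_6}.
\end{align*}
We estimate these in turn, using \eqref{basic}, \eqref{dk} and $h\leq\frac15$. Each line below bounds the ratio $r_k$ that is needed in the following ones.
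\begin{align*}
t_4&\leq\tfrac92-\tfrac{31}2h-60h^2<\tfrac92(1+3h)(1-5h)\leq\tfrac94d_4,\\
t_5&\leq\tfrac{40}9-\tfrac{268}9h-72h^2<\tfrac{40}9(1+3h)(1-7h)\leq\tfrac{20}9d_5,\\
t_6&\leq\tfrac72-\tfrac{449}{10}h-84h^2<\tfrac72(1+3h)(1-9h)\leq\tfrac74d_6,\\
t_7&\leq12-28h-\tfrac{48}7-\tfrac9{35}(24-40h)<-\tfrac{36}{35}.
\end{align*}
Since $d_m=0$, there is a first index $l\leq\min(m,7)$ with $T_l\leq0$, and if $l=m$ then $T_m<0$.

We may therefore assume that $l<m$. Then $m\geq5$ and $p\geq7$, so that $10b-4h\leq\frac{26}7$ and $r_3\geq\frac{11}7$. This gives $t_4\geq6-\frac{26}7-\frac{21}{11}>0$, and hence $l\geq5$. For $2\leq j<l$ we have shown that
\begin{equation}\label{gammas}
0<G_j\leq\gamma_jb^{j-1},\qquad(\gamma_2,\dots,\gamma_6)=\big(1,\,2,\,\tfrac92,\,10,\,\tfrac{35}2\big),
\end{equation}
and that $G_{j+1}\leq\frac94bG_j$ if $j+1<l$.

\emph{Step 2: the sign does not change again.} Write $K_i=-G_i$ for $l\leq i<m$, so that $K_l\geq0$. We prove by induction on $k$ that
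\begin{equation}\label{induction}
T_k<0\quad\text{and}\quad-T_k\geq4d_kK_{k-1}\qquad(l<k\leq m).
\end{equation}
For $k<m$, this says that $K_k>0$ and $K_k\geq4bK_{k-1}$. So the inductive hypothesis gives $0\leq K_{k-j}\leq(4b)^{1-j}K_{k-1}$ whenever $j\geq1$ and $k-j\geq l$.

A product $G_iG_j$ can be negative only if exactly one of the two indices is less than $l$. Discarding all other products and using \eqref{gammas} and $5\leq l\leq7$, we obtain
\[ H_k\geq-2\beta_kK_{k-1},\qquad H_{k+1}\geq-2b\big(1+\tfrac94\beta_k\big)K_{k-1},\qquad
\beta_k=\sum_{j=2}^{\min(6,k-5)}\frac{\gamma_j}{4^{j-1}} . \]
By \eqref{recursion},
\begin{equation}\label{bracket}
-T_k\geq2K_{k-1}\Big[(k-1)(1-\beta_k)-(k+1)\big(1+\tfrac94\beta_k\big)b\Big].
\end{equation}
Now $\beta_6=0$, $\beta_7=\frac14$, $\beta_8=\frac38$, $\beta_9=\frac{57}{128}$, and $\beta_k<0.51$ for all $k$. It follows that for every $k\geq6$,
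\[ (k-1)(1-\beta_k)>4,\qquad(k+1)\big(1+\tfrac94\beta_k\big)\leq4(k-3). \]
By \eqref{dk}, the bracket in \eqref{bracket} exceeds $4-4(k-3)b\geq2d_k\geq0$. This proves the second inequality in \eqref{induction}. It also proves the first one when $k\geq l+2$, since then $K_{k-1}>0$. For $k=l+1$ the first inequality holds because the product $G_2G_{l-1}$, which we discarded from $H_k$, is strictly positive. Taking $k=m$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:cylinder}]
Let $p=n-3$. The cylinder has constant scalar curvature, so $\calE=\calO$. By Proposition \ref{Prop:product}, Lemma \ref{Lem:sign} and \eqref{scaling}, we can choose the radius of the round metric $\sigma$ so that
\begin{equation}\label{Ocyl}
\calO(\sigma+dx^2)=-\frac2n\,\sigma+\frac{2p}{3n}\,dx^2 .
\end{equation}
This is \eqref{normal}. With $g=\sigma+dx^2$ and $f=|x|^2/6$, it becomes
\[ \Hess f=\frac12\calE(g)+\frac1n\,g, \]
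which is \eqref{soliton} with $X=\nabla f$ and $\lambda=1/n$.
\end{proof}

We close with two questions. Our initial metrics are chosen so as to suppress the unstable modes of the cylinder, and we do not know whether every closed manifold of even dimension $n\geq6$ has an \emph{open} set of metrics whose flows become singular. It would also be interesting to classify the complete shrinking solitons in these dimensions, and in particular to decide whether there is an asymptotically conical one that is not flat.

\end{document}
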